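\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Cosmohedra of Simple Polytopes and Their Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The cosmohedron is a blow-up of the associahedron whose vertices label the terms of the $\mathrm{tr}(\phi^3)$ wavefunction. Glew and \L ukowski proposed an analogous blow-up of every graph associahedron, the {\it graph cosmohedron}, together with an embedding for sufficiently small cut parameters. In this paper we prove that {\it every} simple polytope has a cosmohedron, for every consistent rule of factorising its faces, and we give necessary and sufficient conditions on the cut parameters. For connected graphs we reduce these conditions to an irredundant list, which determines the dimension and all facets of the cone of embeddings. This includes the original cosmohedron and the permutoassociahedron. Simplicity cannot be dropped from the hypotheses: we exhibit a generalised permutohedron which admits no such blow-up. Finally, we give a closed formula for the canonical form of every cosmohedron, and a rule that extracts the cosmological amplitube from it for every graph.}

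\begin{document}
\maketitle

\section{Introduction}

A recurring lesson in the study of scattering amplitudes is that the behaviour of a physical quantity near its poles can be traced to the boundaries of a polytope. The basic example is tree-level $\mathrm{tr}(\phi^3)$ theory, whose amplitude is computed by the canonical form of the ABHY associahedron \cite{ABHY,ABL}. It reads
\begin{equation}
A=\sum_{\tau}\prod_{t\in\tau}\frac{1}{X_t},
\end{equation}
where $\tau$ runs over the vertices of the associahedron and $t$ over the facets that meet at $\tau$. Each face of the associahedron is a product of smaller associahedra, and the residues of $A$ factorise accordingly.

The cosmological wavefunction remembers more of this factorisation. One cuts a polygon into pieces, cuts the pieces again, and records every sub-polygon that appears along the way. Summing over the maximal {\it Russian dolls} $\rho$ obtained like this gives
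\begin{equation}\label{eq:psi}
\Psi=\sum_{\rho}\prod_{r\in\rho}\frac{1}{\mathcal R_r},
\end{equation}
with one variable for each sub-polygon $r$. Arkani-Hamed, Figueiredo and Vaz\~ao proposed that Russian dolls label the faces of a polytope, the {\it cosmohedron} \cite{AFV}. Glew and \L ukowski \cite{GL} replaced sub-polygons by {\it regions} of an arbitrary graph, and so arrived at {\it cosmological amplitubes} and {\it graph cosmohedra}. They wrote down an embedding for small cut parameters and illustrated it in examples, without a general proof. They also asked for an extension to generalised permutohedra.

There has been considerable progress since. Forcey, Glew and Kim \cite{FGK} extended the proposal to the acyclonestohedra of \cite{MPP}, and gave evidence that the resulting polytopes are sections of graph cosmohedra. Frost and Lotter \cite{FL} constructed the corresponding refinements of nested set fans and described them as dual to cosmohedron-like blow-ups. Ardila-Mantilla, Arkani-Hamed, Figueiredo and Vaz\~ao \cite{AAFV} proved that the original cosmohedron has the expected faces. They stressed how delicately this depends on the cuts, and proposed a wider class of `$\mathcal X$ in $Y$' polytopes. Backman and Castillo \cite{BC} found bases for the deformation cones of barycentric subdivisions, and used them to write the cosmohedron as a signed Minkowski sum. The case of the complete graph is Kapranov's permutoassociahedron \cite{Kap}, realised in \cite{RZ,CL}.

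The aim of this paper is to settle both the existence of cosmohedra and the freedom in embedding them. We require no graph, building set or matroid. The input is a simple polytope and a rule for factorising its faces, and we prove the following.
\begin{itemize}
\item The cosmohedron always exists. The cut parameters that realise it are exactly those satisfying \eqref{eq:main}, and an explicit solution is \eqref{eq:universal}. In particular this proves that the constructions of \cite{GL,FGK} give polytopes with the proposed faces.
\item For a connected graph, the cone of all embeddings has dimension \eqref{eq:dim}, and its facets are exactly \eqref{eq:facet1} and \eqref{eq:facet2}. To our knowledge this is new even for the original cosmohedron.
\item Every simple generalised permutohedron has a cosmohedral blow-up, but there is a non-simple one which has none.
\end{itemize}
Our tools are classical. We use the wall-crossing description of the polytopes with a given normal fan \cite{McM,CFZ}, applied to nestohedra in \cite{PPP}, and the merging of braid chambers by modular relations \cite{Mor}. The idea of reaching the cosmohedral fan from a barycentric subdivision appears in \cite{AFV,BC}, and in \cite{CL} for the permutoassociahedron.

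In Section \ref{sec:simple} we define factorisation rules and collect what we need about graph associahedra. Section \ref{sec:cosmo} introduces regional tubings for any such rule, classifies the embeddings, and then turns to graphs, examples and canonical forms. We close in Section \ref{sec:outlook} with some open questions.

\section{Simple Polytopes}\label{sec:simple}

We begin by isolating the properties of graph associahedra that are needed to build a cosmohedron. We keep the language of tubes and tubings \cite{CD} even when no graph is present.

\subsection{Tubes and Tubings}

Let
\begin{equation}
\A=\{x\in\R^d: X_t(x)\geq0\text{ for all }t\in T\},\qquad X_t(x)=\langle g_t,x\rangle+X_t(0),
\end{equation}
be a simple polytope of dimension $d\geq1$, with one inequality for each facet. We call the elements of $T$ {\it tubes}. A set of tubes is a {\it tubing} if its facets have a common point, and $\Gamma$ denotes the set of all tubings, including $\emptyset$. Maximal tubings have $d$ elements. The normal fan of $\A$ is simplicial, so every $w\in\R^d$ has a unique expansion
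\begin{equation}\label{eq:expand}
w=\sum_{t\in\tau}y_t\,g_t,\qquad \tau\in\Gamma,\quad y_t>0.
\end{equation}
We abbreviate $\sigma\cup\{t\}$ to $\sigma t$, and write $\lk(\sigma)=\{t\notin\sigma:\sigma t\in\Gamma\}$.

A {\it factorisation rule} partitions each $\lk(\sigma)$ into non-empty {\it blocks}, called the blocks of $\sigma$. We require that $T$ is the only block of $\emptyset$, and that
\begin{itemize}
\item[(F1)] for $\alpha\subseteq\lk(\sigma)$, we have $\sigma\cup\alpha\in\Gamma$ if and only if $\sigma\cup(\alpha\cap K)\in\Gamma$ for every block $K$ of $\sigma$;
\item[(F2)] if $t\in\lk(\sigma)$, every block of $\sigma$ not containing $t$ is also a block of $\sigma t$.
\end{itemize}
The first condition says that the face labelled by $\sigma$ is combinatorially a product of simple polytopes $\A_K$, one for each block. The dimension of $\A_K$ is $d_K=|K\cap\tau|$ for any maximal tubing $\tau\supseteq\sigma$. The second says that passing to a facet of one factor leaves the other factors alone. Iterating it gives
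\begin{itemize}
\item[(F3)] if $\sigma\subseteq\sigma'$, each block of $\sigma'$ lies in a block of $\sigma$, and each block of $\sigma$ disjoint from $\sigma'$ is a block of $\sigma'$ of the same dimension.
\end{itemize}
Each $\A_K$ inherits a rule, in which the blocks of $\alpha\subseteq K$ are the blocks of $\sigma\cup\alpha$ inside $K$.

We need one piece of metric information. A tubing $\pi$ with $d-1$ elements labels an edge of $\A$, so $\lk(\pi)=\{t,t'\}$. Along this edge $X_t$ and $X_{t'}$ vanish at opposite ends. Hence there is an {\it exchange relation}, unique up to scale,
\begin{equation}\label{eq:exchange}
a\,X_t+a'X_{t'}=c_\pi+\sum_{s\in\pi}\lambda_sX_s,\qquad a,\,a',\,c_\pi>0.
\end{equation}

\subsection{Examples of Factorisation Rules}\label{sec:rules}

Every simple polytope has a finest rule. For $\sigma\neq\emptyset$, take as blocks the connected components of the hypergraph on $\lk(\sigma)$ whose hyperedges are the minimal $\alpha$ with $\sigma\cup\alpha\notin\Gamma$. Then (F1) is immediate. Condition (F2) holds because the minimal non-faces of a join of simplicial complexes are those of its factors. This rule factorises each proper face as far as possible.

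Next, a {\it building set} $\B$ on $V$ is a family of non-empty subsets that contains the singletons and is closed under unions of intersecting members. We always assume $V\in\B$. Its {\it nestohedron} \cite{Pos,FS} has tubes $\B\setminus\{V\}$, and its tubings are the nested sets with $V$ removed. The connected vertex sets of a graph, together with $V$, give the graph associahedron. A tubing $\sigma$ has one {\it region} for each {\it parent} $p\in\sigma\cup\{V\}$. It consists of $p$ and its {\it children}, the maximal tubes of $\sigma$ strictly inside $p$. The set $R(\sigma)$ of regions forms a tree whose edges are the tubes of $\sigma$.

We place $t\in\lk(\sigma)$ in the block of the smallest parent containing it. Then (F1) is the standard decomposition of links in nested complexes \cite{Zel}, and (F2) holds because $t$ cuts one region in two and leaves the others unchanged. Acyclonestohedra \cite{MPP} carry the same rule. Their tubings are the nested sets obeying an acyclicity condition that is imposed separately on each region, so (F1) and (F2) persist.

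Finally, a face of a generalised permutohedron is a product of generalised permutohedra on disjoint sets of coordinates \cite{Pos}. The finest such product defines a rule whenever the polytope is simple and does not itself split. Likewise, the faces of the cluster polytopes of \cite{CFZ} factorise according to the components of a Dynkin diagram. In type $D_4$ a facet can have three factors, so this rule does not come from cutting regions in two.

\subsection{Associahedron Embedding}\label{sec:graph}

Let $G$ be a connected graph on $n\geq2$ vertices $V$, and put $\overline T=T\cup\{V\}$. The tube embedding of \cite{GL} lies in the hyperplane $X_V=0$ of $\R^V$, where
\begin{equation}
X_t=\sum_{v\in t}x_v-\sum_{s\in\overline T,\ s\subseteq t,\ |s|>1}c_s,\qquad c_s>0.
\end{equation}
We denote a region by $(p,S)$, where $p$ is its parent and $S$ is the set of vertices of $p$ that lie in no child. The children are then the components of $G[p\setminus S]$, and every pair with $p\in\overline T$ and $\emptyset\neq S\subseteq p$ occurs. We call $|S|$ the {\it size} of the region and $(V,V)$ the {\it root}. The {\it borders} of a region $r$ are its children and, if $p\neq V$, its parent. They form a tubing $\partial r$.

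For an edge $\pi$, all regions of $R(\pi)$ have size one except a single region $q=(p,\{u,v\})$. Here $t$ is the component of $G[p\setminus\{v\}]$ containing $u$, and $t'$ is the component of $G[p\setminus\{u\}]$ containing $v$. Let $\sigma_q\subseteq\pi$ consist of the children of $q$ adjacent to both $u$ and $v$, together with $p$ if $p\neq V$. The exchange relation is
\begin{equation}\label{eq:graphexchange}
X_t+X_{t'}=c_q+\sum_{s\in\sigma_q}X_s,\qquad c_q=\sum_{s\in\overline T,\ \{u,v\}\subseteq s\subseteq p}c_s.
\end{equation}
Indeed, $t\cup t'=p$, and $t\cap t'$ is the union of the children in $\sigma_q$, so the $x_v$ cancel. A tube inside $p$ containing exactly one of $u,v$ lies in exactly one of $t,t'$. A tube containing neither lies in a single child. In both cases its cut parameter cancels.

\section{Cosmohedra}\label{sec:cosmo}

We now fix a simple polytope with a factorisation rule. We first describe the proposed faces of its cosmohedron and attach a cone to each of them. We then find all polytopes that have these cones as their normal fan.

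\subsection{Regions and Regional Tubings}\label{sec:regional}

A Russian doll records the factors met along a sequence of cuts. Given a chain of tubings $\emptyset=\sigma_0\subsetneq\dots\subsetneq\sigma_k=\tau$, we define its set of {\it brackets}
\begin{equation}
\N=\{K\cap\tau:\ K\text{ is a block of some }\sigma_i,\ K\cap\tau\neq\emptyset\},
\end{equation}
and call $\rho=(\tau,\N)$ a {\it regional tubing}. We write $\N(t)$ for the smallest bracket containing $t\in\tau$. By (F3), if $t\in\sigma_{i+1}\setminus\sigma_i$ then $\N(t)=K\cap\tau$, where $K$ is the block of $\sigma_i$ containing $t$. The {\it cuts} of $\rho$ are
\begin{equation}
L(\rho)=\{\sigma\subseteq\tau:\ \tau\setminus\sigma\text{ is a union of brackets}\},
\end{equation}
and we say that $\rho'$ {\it refines} $\rho$ if $L(\rho)\subseteq L(\rho')$.

For a graph this is the notion of \cite{GL}, with any two regions understood to be nested or non-overlapping, as in the examples given there. The set of regions belonging to $\rho$ is $\bigcup_iR(\sigma_i)$. It consists of the regions of $\tau$ and, for each bracket, the region obtained by merging across the tubes in that bracket. Conversely, the labelling of borders by depth in \cite{GL} supplies a chain. The set contains $R(\sigma)$ exactly when $\sigma$ is a cut, so refinement is inclusion of sets of regions. For acyclonestohedra the pairs $(\tau,\N)$ are the nested nestings of \cite{FGK}.

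The role of the spine graph of \cite{GL} is played in general by a building set,
\begin{equation}
\B_\tau=\{\emptyset\neq J\subseteq\tau:\ J\text{ lies in a single block of }\tau\setminus J\}.
\end{equation}
It contains the singletons and $\tau$. If $J,J'\in\B_\tau$ intersect, then by (F3) each lies in a block of $\tau\setminus(J\cup J')$, necessarily the same one, so $J\cup J'\in\B_\tau$.

Moreover, for $\sigma\subseteq\tau$, the maximal members of $\B_\tau$ inside $\tau\setminus\sigma$ are the non-empty sets $K\cap\tau$ with $K$ a block of $\sigma$. Indeed, by (F3) every member inside $\tau\setminus\sigma$ lies in such a block, and $K$ remains a block of $\tau\setminus K$.

We use the standard description of the normal fan of a nestohedron \cite{Pos,FS,Zel}. For $y\in\R^\tau$, collect the maximal members of $\B_\tau$ inside each sublevel set of $y$. The result is a nested set containing $\tau$, and every such nested set $\N$ arises. The vectors $y$ producing $\N$ form the relative interior of the cone defined by $y_t\geq y_s$ for all $s\in\N(t)$.

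Taking the $\sigma_i$ to be the superlevel sets of $y$, we see that the regional tubings over $\tau$ are precisely these nested sets. We define
\begin{equation}
\Cone(\rho)=\Big\{\sum_{t\in\tau}y_t\,g_t:\ y_t\geq y_s\geq0\text{ whenever }s\in\N(t)\Big\},\qquad g_\sigma=\sum_{t\in\sigma}g_t.
\end{equation}
These cones have three properties.
\begin{itemize}
\item[(C1)] Their relative interiors partition $\R^d$. This follows from \eqref{eq:expand} and the description just recalled.
\item[(C2)] $\Cone(\rho)$ is generated by the $g_\sigma$ with $\sigma\in L(\rho)$, and contains no other $g_\sigma$. Indeed, $y\geq0$ satisfies the inequalities exactly when all its superlevel sets are cuts, and the expansion \eqref{eq:expand} is unique.
\item[(C3)] Every face of $\Cone(\rho)$ is the cone of a regional tubing.
\end{itemize}
To prove (C3), let $y_J$ be the common value of the $y_t$ with $\N(t)=J$. These are coordinates on the cone. The defining inequalities say that $y_J$ is at most the coordinate of the next larger bracket, and that $y_J\geq0$ for minimal $J$. Saturating an inequality of the first kind deletes $J$ from $\N$. Saturating one of the second kind replaces $\tau$ by $\tau\setminus J$, and every other bracket $J'$ by $J'\setminus J$. The result is again a regional tubing: take an interior point at which $y_J$ is strictly the smallest coordinate, and omit the last step of its chain. Iterating proves (C3).

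\subsubsection{Boundaries and factorisation}

The one-dimensional cones are the rays through $g_\sigma$, for $\sigma\neq\emptyset$. Once the cones are shown to form a normal fan, the facets of the cosmohedron $\C(\A)$ are therefore labelled by the non-empty tubings. Combinatorially, they factorise as
\begin{equation}
\partial_\sigma\,\C(\A)\cong\operatorname{Nestohedron}(\B_\sigma)\times\prod_{K\text{ block of }\sigma}\C(\A_K).
\end{equation}
To see this, consider $w$ close to $g_\sigma$. Its coordinates $y_t$ are close to $1$ on $\sigma$, and small on a further tubing in each block. By (F1) these data can be chosen independently. The chain of $w$ passes through $\sigma$. By (F3), the brackets that meet $\sigma$ correspond under $J\mapsto J\cap\sigma$ to the nested set of $y|_\sigma$ in $\B_\sigma$. The remaining brackets are those of the vectors $y|_K$ in the factors $\A_K$. Near $g_\sigma$, the partition (C1) is thus the product of the partitions belonging to the right-hand side.

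\subsection{Cosmohedron Embedding}\label{sec:embedding}

Following \cite{AFV,GL}, we introduce a cut parameter $\epsilon_\sigma\in\R$ for every tubing, with $\epsilon_\emptyset=0$, and set
\begin{equation}
Y_\sigma=\sum_{t\in\sigma}X_t-\epsilon_\sigma,\qquad \C(\epsilon)=\{x\in\R^d:\ Y_\sigma(x)\geq0\text{ for all }\sigma\in\Gamma\}.
\end{equation}
We do not assume that $\epsilon$ is small. We call it {\it admissible} if $\C(\epsilon)$ is a $d$-dimensional polytope whose non-empty faces are in bijection with the regional tubings, in such a way that $Y_\sigma$ vanishes on the face $\rho$ exactly when $\sigma\in L(\rho)$. Inclusion of faces is then the reverse of refinement.

For distinct $t,t'\notin\sigma$ with $\sigma tt'\in\Gamma$, put
\begin{equation}
D_\sigma(t,t')=\epsilon_\sigma+\epsilon_{\sigma tt'}-\epsilon_{\sigma t}-\epsilon_{\sigma t'}.
\end{equation}
For an edge $\pi$ with exchange relation \eqref{eq:exchange}, order its tubes so that $\lambda_{s_1}\geq\dots\geq\lambda_{s_{d-1}}$. With $\pi_k=\{s_1,\dots,s_k\}$, put
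\begin{equation}\label{eq:ell}
\ell_\pi=c_\pi+\sum_{k=1}^{d-1}\lambda_{s_k}(\epsilon_{\pi_k}-\epsilon_{\pi_{k-1}})-a(\epsilon_{\pi t}-\epsilon_\pi)-a'(\epsilon_{\pi t'}-\epsilon_\pi).
\end{equation}
This does not depend on how ties are broken. Our main result is
\begin{equation}\label{eq:main}
\boxed{\ \epsilon\text{ is admissible}\iff
\begin{cases}
\text{(i)}\ \ \ D_\sigma(t,t')=0&\text{for $t,t'$ in different blocks of }\sigma,\\
\text{(ii)}\ \ D_\sigma(t,t')>0&\text{for $t,t'$ in the same block of }\sigma,\\
\text{(iii)}\ \ell_\pi>0&\text{for every edge }\pi.
\end{cases}}
\end{equation}
The proof works on a triangulation of the cones, so the non-simple vertices never have to be treated separately.

\paragraph{Flags and walls.}
A {\it flag} $f=(t_1,\dots,t_d)$ is an ordering of a maximal tubing $\tau$. Its chain $\sigma_k=\{t_1,\dots,t_k\}$ defines a regional tubing $\rho(f)$. The {\it flag cones}, spanned by $g_{\sigma_1},\dots,g_{\sigma_d}$, form the barycentric subdivision of the normal fan of $\A$, which is a complete simplicial fan. By (C1) and (C2), each $d$-dimensional $\Cone(\rho)$ is the union of the flag cones with $\rho(f)=\rho$.

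Let $x_f$ be the unique point at which all $Y_{\sigma_k}$ vanish. Equivalently,
\begin{equation}\label{eq:vertex}
X_{t_k}(x_f)=\epsilon_{\sigma_k}-\epsilon_{\sigma_{k-1}},\qquad k=1,\dots,d.
\end{equation}
Crossing a wall takes $f$ to a flag $f'$ whose chain contains one new tubing $\sigma'$. Thus $x_{f'}=x_f$ exactly when $Y_{\sigma'}(x_f)=0$. By (C1) and (C2), $\rho(f')=\rho(f)$ exactly when $\sigma'$ is a cut of $\rho(f)$. There are two kinds of wall.

A {\it swap} exchanges $t=t_k$ and $t'=t_{k+1}$, so that $\sigma'=\sigma t'$ with $\sigma=\sigma_{k-1}$. The identity $Y_{\sigma t}+Y_{\sigma t'}-Y_\sigma-Y_{\sigma tt'}=D_\sigma(t,t')$ gives
\begin{equation}\label{eq:swap}
Y_{\sigma'}(x_f)=D_\sigma(t,t').
\end{equation}
We have $\tau\setminus\sigma'=\{t\}\cup(\tau\setminus\sigma_{k+1})$, and the second set is a union of brackets. Hence $\sigma'$ is a cut exactly when $t'\notin\N(t)$, that is, when $t$ and $t'$ lie in different blocks of $\sigma$.

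A {\it flip} replaces $t=t_d$ by the other completion $t'$ of $\pi=\sigma_{d-1}$. Here $\sigma'=\pi t'$ is not contained in $\tau$, so it is never a cut. Combining \eqref{eq:exchange} with \eqref{eq:vertex} gives
\begin{equation}\label{eq:flip}
a'\,Y_{\sigma'}(x_f)=\ell_f,
\end{equation}
where $\ell_f$ is the expression \eqref{eq:ell} evaluated with $\pi$ ordered as in $f$. If two consecutive tubes $s,s'$ of $\pi$, preceded by $\sigma$, are exchanged, then $\ell_f$ increases by $(\lambda_s-\lambda_{s'})D_\sigma(s,s')$. So whenever all $D$ are non-negative, $\ell_\pi$ is the minimum of $\ell_f$ over the orderings of $\pi$. This step is Edmonds' greedy algorithm \cite{Edm}.

Together these computations show that (i)--(iii) are equivalent to the following statement:
\begin{equation}\label{eq:wall}
\text{at every wall, }\ Y_{\sigma'}(x_f)\geq0,\ \text{ with equality exactly when }\sigma'\in L(\rho(f)).
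\end{equation}

\paragraph{Necessity.}
Let $\epsilon$ be admissible. All $Y_{\sigma_k}$ vanish on the face labelled by $\rho(f)$, so this face is the point $x_f$. Then \eqref{eq:wall} is part of the definition of admissibility.

\paragraph{Sufficiency.}
Assume \eqref{eq:wall}. Let $h$ be the continuous function that is linear on each flag cone and satisfies $h(g_\sigma)=\epsilon_\sigma-\sum_{t\in\sigma}X_t(0)$. Then
\begin{equation}
Y_\sigma(x)=\langle g_\sigma,x\rangle-h(g_\sigma),\qquad h(w)=\langle w,x_f\rangle\ \text{ on the cone of }f.
\end{equation}
The inequality $Y_{\sigma'}(x_f)\geq0$ says that $h$ is concave across the wall. A generic line meets no cone of co-dimension two, so $h$ is concave on generic lines, and by continuity it is concave everywhere.

It follows that $h(w)=\min_f\langle w,x_f\rangle$. The convex hull of the $x_f$ is therefore the set of $x$ with $\langle w,x\rangle\geq h(w)$ for all $w$. It suffices to impose this on the rays $g_\sigma$, so the hull is $\C(\epsilon)$. The normal cone at a vertex $x$ is the union of the flag cones with $x_f=x$.

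We now have two ways of grouping flag cones into convex sets: by the value of $x_f$, and by the value of $\rho(f)$. Any two flag cones in a convex group are connected by wall crossings inside the group, as one sees by following a generic segment. By \eqref{eq:wall}, $x_f$ changes across a wall exactly when $\rho(f)$ does. The two groupings therefore coincide.

Thus the maximal normal cones of $\C(\epsilon)$ are the $d$-dimensional cones $\Cone(\rho)$. They are pointed, so $\C(\epsilon)$ has dimension $d$. By (C3) every normal cone is the cone of a regional tubing, and by (C1) every regional tubing occurs exactly once. Finally, the minimum of $Y_\sigma$ on $\C(\epsilon)$ is zero. Hence $Y_\sigma$ vanishes on the face $\rho$ exactly when $g_\sigma\in\Cone(\rho)$, which by (C2) means $\sigma\in L(\rho)$. This proves \eqref{eq:main}.

\paragraph{Existence.}
An admissible choice is always provided by
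\begin{equation}\label{eq:universal}
\boxed{\ \epsilon_\sigma=\delta\Big(\sum_{K\text{ block of }\sigma}(2^{d_K}-1)-(2^d-1)\Big),\qquad
0<\delta\leq2^{-d}\min_\pi\frac{c_\pi}{a+a'+\sum_{s\in\pi}|\lambda_s|}.\ }
\end{equation}
Suppose first that $t$ and $t'$ lie in different blocks $K$ and $K'$ of $\sigma$. By (F2), the blocks of $\sigma tt'$ inside $K$ are those of $\sigma t$, and the blocks inside $K'$ are those of $\sigma t'$. All other blocks are unchanged. The contributions to $D_\sigma(t,t')$ cancel in pairs, which gives (i).

Suppose next that $t$ and $t'$ lie in one block $K$, of dimension $k$. The other blocks again cancel. The blocks of $\sigma t$ inside $K$ have dimensions adding up to $k-1$, and likewise for $\sigma t'$. Since $j\mapsto2^j-1$ is non-negative and superadditive,
\begin{equation}
D_\sigma(t,t')\geq\delta\big((2^k-1)-2(2^{k-1}-1)\big)=\delta,
\end{equation}
which gives (ii). Lastly, $-\delta(2^d-1)\leq\epsilon_\sigma\leq0$, so every difference in \eqref{eq:ell} has absolute value less than $2^d\delta$. This gives (iii).

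We conclude that every simple polytope has a cosmohedron for every factorisation rule, and in particular for all the rules of Section \ref{sec:rules}.

\subsection{All Embeddings of Graph Cosmohedra}\label{sec:allgraph}

A polytope with normal fan $\{\Cone(\rho)\}$ is $\C(\epsilon)$ for a unique $\epsilon$, which is then admissible. The admissible parameters therefore form the {\it type cone} \cite{McM} of this fan, with translations included. Its apex is the value of $\epsilon$ at which the polytope shrinks to the origin. The conditions \eqref{eq:main} are highly redundant, and we now reduce them for a connected graph, in the notation of Section \ref{sec:graph}.

\paragraph{The equalities.}
It was observed in \cite{GL} that (i) is solved by
\begin{equation}\label{eq:regionsum}
\epsilon_\sigma=\sum_{r\in R(\sigma)}\delta_r,\qquad\delta_{(V,V)}=0,
\end{equation}
with arbitrary real $\delta_r$. We claim that there are no other solutions.

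If the tree $R(\sigma)$ is not a star, it has two edges $t,t'$ with no common endpoint. These lie in different blocks of $\sigma\setminus\{t,t'\}$, so (i) expresses $\epsilon_\sigma$ in terms of smaller tubings. A solution is thus determined by its values on the tubings $\partial r$.

These values can be prescribed freely within \eqref{eq:regionsum}. Each tube $t$ is the only border of exactly two regions, $(t,t)$ and $(V,V\setminus t)$, and we choose their parameters to add up to $\epsilon_{\{t\}}$. A region $r$ with at least two borders is determined by $\partial r$, and all other members of $R(\partial r)$ have one border. We can therefore choose $\delta_r$ to match $\epsilon_{\partial r}$. This proves the claim.

There are $\sum_{p\in\overline T}(2^{|p|}-1)$ regions. Discarding the root and one region for each tube, we find
\begin{equation}\label{eq:dim}
\boxed{\ \dim\{\text{admissible }\epsilon\}=\sum_{p\in\overline T}\big(2^{|p|}-2\big).\ }
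\end{equation}
Here we used that (ii) and (iii) define an open subset of the solutions of (i), which is non-empty by \eqref{eq:universal}.

\paragraph{The inequalities.}
Two compatible tubes in one block cut the corresponding region into three regions $r_1,r_2,r_3$ in a row, with $r_2$ in the middle. We denote merged regions by juxtaposition. Then $D_\sigma(t,t')$ equals
\begin{equation}
D(r_1,r_2,r_3)=\delta_{r_2}+\delta_{r_1r_2r_3}-\delta_{r_1r_2}-\delta_{r_2r_3}.
\end{equation}
If $r_1$ has size greater than one, cut it into $r_1''$ and $r_1'$, with $r_1'$ bordering $r_2$. Then
\begin{equation}
D(r_1,r_2,r_3)=D(r_1',r_2,r_3)+D(r_1'',r_1'r_2,r_3),
\end{equation}
and the same applies to $r_3$. By induction, (ii) is equivalent to
\begin{equation}\label{eq:facet1}
\boxed{\ D(r_1,r_2,r_3)>0\quad\text{whenever $r_1$ and $r_3$ have size one},\ }
\end{equation}
where a triple is identified with its reverse.

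In \eqref{eq:graphexchange} the coefficients $\lambda_s$ equal $1$ on $\sigma_q$ and vanish otherwise, so the sum in \eqref{eq:ell} telescopes to $\epsilon_{\sigma_q}$. Hence $\ell_\pi$ depends only on the region $q=(p,\{u,v\})$ of size two, and (iii) becomes
\begin{equation}\label{eq:facet2}
\boxed{\ \ell_q=c_q+\epsilon_{\sigma_q}+2\delta_q-\delta_{(p,\{u\})}-\delta_{(p,\{v\})}-\delta_{(t,\{u\})}-\delta_{(t',\{v\})}>0.\ }
\end{equation}

\paragraph{Irredundancy.}
Each inequality in \eqref{eq:facet1} and \eqref{eq:facet2} defines a different facet of the type cone. To prove this, it is enough to make any chosen left-hand side negative while keeping all the others non-negative. The segment from such a point to an admissible one then passes through a point where only the chosen inequality is saturated.

Fix a triple in \eqref{eq:facet1}, and let $k$ be the size of $r_2$. Choose a function $\varphi$ for which $\varphi(j)-2\varphi(j+1)+\varphi(j+2)$ is $0$ at $j=k$ and $1$ at all other $j$. Set $\gamma_r=1$ on regions of size $k$ or $k+2$ and $\gamma_r=0$ on all others, with the exceptions $\gamma_{r_2}=\gamma_{r_1r_2r_3}=-1$. Take
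\begin{equation}
\delta_r=\eta\,\big(\Lambda\,\varphi(\text{size of }r)+\gamma_r-\kappa\big),\qquad \eta>0,
\end{equation}
where the constant $\kappa$ makes $\delta_{(V,V)}=0$ and drops out of every $D$.

The chosen triple has $D=-2\eta$. A triple is determined by its middle region and its union, because its two inner tubes are the borders of the former that are not borders of the latter. Every other triple with middle size $k$ therefore has $D\geq0$. For large $\Lambda$ the remaining triples have $D>0$, and then for small $\eta$ all $\ell_q$ are positive.

Now fix $q=(p,\{u,v\})$. We may replace the $c_s$ by arbitrary real numbers $c_s'$, because this change can be absorbed into the $\delta_r$. Explicitly, for $t\in\overline T$ put
\begin{equation}
b_t=\sum_{s\in\overline T,\ s\subseteq t,\ |s|>1}(c_s'-c_s),\qquad \tilde b_t=b_t-\frac{|t|}{n}\,b_V,
\end{equation}
and add $\tilde b_t$ to $\delta_r$ for every region with parent $t$. This adds $\sum_{t\in\sigma}\tilde b_t$ to $\epsilon_\sigma$ and leaves every $D$ unchanged. By the cancellation behind \eqref{eq:graphexchange}, it adds $c'_{q'}-c_{q'}$ to each $\ell_{q'}$.

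Take $c_s'=1$ for $s\supseteq p$ and $c_s'=0$ otherwise. Take $\delta_r=1$ on $(p,\{u\})$ and $(p,\{v\})$, and $\delta_r=0$ otherwise. All $D$ are non-negative, since their negative terms involve regions of size at least two. The region of $\sigma_q$ with parent $p$ contains both $u$ and $v$, so $\epsilon_{\sigma_q}=0$ and $\ell_q=1-2=-1$.

Let $q'\neq q$ have parent $p'$. At most one of the four subtracted terms in $\ell_{q'}$ is non-zero. For $p'=p$ this is because $q'$ shares at most one vertex with $q$. For $p'\neq p$ it is because at most one of the two exchanged tubes equals $p$. If one such term is non-zero, then $p'\supseteq p$, and so $c'_{q'}\geq1$. Since also $\epsilon_{\sigma_{q'}}\geq0$, we get $\ell_{q'}\geq0$. This completes the proof.

\subsection{Examples of Cosmohedra}

\paragraph{Path and complete graphs.}
For the path on $N-2$ vertices, regions are the sub-polygons of an $N$-gon. There is one inequality \eqref{eq:facet2} for each quadrilateral. There is one inequality \eqref{eq:facet1} for each $m$-gon with $m\geq5$ and each of its $m(m-3)/2$ pairs of non-crossing ears. Summing over $m$, the type cone of the original cosmohedron has
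\begin{equation}
\text{dimension }\ 2^N-N(N-1)-2\quad\text{and}\quad N(N-5)2^{N-3}+\binom{N+1}{2}-\binom N4\ \text{ facets}.
\end{equation}
For $N=5$ both numbers are $10$, as expected for a decagon. For $N=6$ they are $32$ and $54$. The first agrees with the $44$ facets and $12$ four-valent vertices recorded in \cite{GL}, each such vertex imposing one equation.

For the complete graph on $n$ vertices every region has at most one child. A triple in \eqref{eq:facet1} is specified by an inner vertex, an outer vertex, and a distribution of the other vertices among the child, the non-empty middle region and the exterior. The type cone of the permutoassociahedron in this embedding therefore has
\begin{equation}
\text{dimension }\ 3^n-2^{n+1}+1\quad\text{and}\quad n(n-1)(3^{n-2}-2^{n-2})+\binom n2\,2^{n-2}\ \text{ facets}.
\end{equation}

\paragraph{The embedding of Glew and \L ukowski.}
The choice made in \cite{GL} is $\delta_{(p,S)}=\delta\sum_{I\subseteq V\setminus S}\omega_I$, with $\omega_I>0$ for $|I|>1$ and $\omega_I=0$ otherwise. Then $D(r_1,r_2,r_3)$ is $\delta$ times the sum of $\omega_I$ over the sets $I$ that meet $r_1$ and $r_3$ but avoid $r_2$. It is positive for $\delta>0$.

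Let $n_I(\sigma)$ be the number of regions of $\sigma$ whose vertex set $S$ meets $I$, so that $\epsilon_\sigma=\delta\sum_I\omega_I(|\sigma|+1-n_I(\sigma))$. By \eqref{eq:facet2}, this embedding is correct for $\delta>0$ if and only if
\begin{equation}
\delta\sum_I\omega_I\Big(n_I(\sigma_q)+1-|\sigma_q|-2\cdot\mathbf 1_{\{u,v\}\subseteq I}\Big)<c_q\quad\text{for all }q=(p,\{u,v\}).
\end{equation}
This is the exact form of the requirement $\delta\ll1$. For the path on three vertices and $q=(V,\{1,3\})$, it reads $\delta(2\omega_{12}+2\omega_{23}-\omega_{13})<c_{123}$.

\paragraph{Acyclonestohedra.}
By \cite{MPP}, the acyclonestohedron of a realisable oriented building set is a section $\A'=\A\cap H$ of a suitable nestohedron. The subspace $H$ meets exactly the faces labelled by acyclic tubings, and these tubings label the faces of the simple polytope $\A'$.

Take the parameters \eqref{eq:universal} for $\A$. The blocks of $\A'$ are obtained by restricting those of $\A$, so the restriction of $\epsilon$ to acyclic tubings satisfies (i) and (ii). For small $\delta$ it is therefore admissible, and defines a cosmohedron $\C'\subset H$.

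If $\sigma$ is not acyclic, then $\sum_{t\in\sigma}X_t$ has a positive minimum on $\A'$. By \eqref{eq:vertex} the vertices of $\C'$ tend to those of $\A'$ as $\delta\to0$, so $Y_\sigma>0$ on $\C'$ for small $\delta$. Hence
\begin{equation}
\C'=\C(\epsilon)\cap H.
\end{equation}
Every acyclonesto-cosmohedron is thus a section of the cosmohedron of a nestohedron. When the building set is graphical, as it is for poset associahedra, it is a section of a graph cosmohedron, as anticipated in \cite{FGK}.

\paragraph{A non-simple counterexample.}
Regional tubings make sense for any generalised permutohedron. One chooses a proper face, splits it as far as possible into factors on disjoint sets of coordinates, and continues inside the factors. By a {\it cosmohedral blow-up} we mean a polytope with these faces, in which the facet labelled by a face $F$ has its normal in the relative interior of the normal cone of $F$. We have constructed one for every simple generalised permutohedron. We now show that there is none for the zonotope
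\begin{equation}
Z=\sum_{i\in\mathbb Z/12}[e_i,e_{i+1}].
\end{equation}

To a direction $w$ associate $y_i=w_{i+1}-w_i$, so that $\sum_iy_i=0$. The faces of $Z$ are labelled by the sign patterns of $y$, and have one factor for each maximal run of zeros. Start from the vertex with pattern ${+}{+}{-}{-}{+}{+}{-}{-}{+}{+}{-}{-}$. Let $F_U$ be the face obtained by setting the entries in $U$ to zero, and let $y^U$ be the normal of its facet in a supposed blow-up.

Let $U$ and $U'$ be two pairs of consecutive indices, disjoint and not adjacent to each other. Consider the regional tubing that passes first to $F_{U\cup U'}$, and then to the vertex $F_\emptyset$ in both factors. It has four cuts other than $Z$, namely $F_\emptyset$, $F_U$, $F_{U'}$ and $F_{U\cup U'}$. The regional tubings that it refines form the face poset of a cone over a quadrilateral, in which $F_U$ and $F_{U'}$ are opposite. Therefore
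\begin{equation}
\alpha\,y^U+\beta\,y^{U'}=y^\emptyset+\gamma\,y^{U\cup U'},\qquad\alpha,\beta,\gamma>0.
\end{equation}
Restricting to the entries in $U'$ shows that $y^U$ is a positive multiple of $y^\emptyset$ there.

Now let $U=\{i,i+1\}$ be one of the six pairs of equal signs. The possible choices of $U'$ overlap and cover the eight indices $i+3,\dots,i+10$. So $y^U=\mu\,y^\emptyset$ on all eight, for a single $\mu>0$. Both vectors sum to zero, which gives
\begin{equation}
y^U_{i-1}+y^U_{i+2}=\mu\,\big(y^\emptyset_{i-1}+y^\emptyset_i+y^\emptyset_{i+1}+y^\emptyset_{i+2}\big).
\end{equation}
The left-hand side has the sign opposite to that of $y^\emptyset_i$, and hence
\begin{equation}
|y^\emptyset_{i-1}|+|y^\emptyset_{i+2}|>|y^\emptyset_i|+|y^\emptyset_{i+1}|.
\end{equation}
Summing over the six pairs puts each $|y^\emptyset_j|$ exactly once on each side, which is a contradiction.

\subsection{Canonical Forms for Cosmohedra}

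In \cite{GL} the canonical form of a graph cosmohedron is written with coefficients that must be fixed case by case. The flags give a closed formula. At an interior point $x$, the canonical function of a polytope is the normalised volume of its dual \cite{ABL}, which equals $\int\exp\big(h(w)-\langle w,x\rangle\big)\,\mathrm d^dw$. On a flag cone we put $w=\sum_kz_k\,g_{\sigma_k}$, and the exponent becomes $-\sum_kz_kY_{\sigma_k}(x)$. For every admissible $\epsilon$ we obtain
\begin{equation}\label{eq:form}
\Omega\big(\C(\epsilon)\big)=\sum_{f=(t_1,\dots,t_d)}\frac{|\det(g_{t_1},\dots,g_{t_d})|}{Y_{\sigma_1}Y_{\sigma_2}\cdots Y_{\sigma_d}}\;\mathrm d^dx.
\end{equation}
For graph associahedra the normal fan is unimodular, so all the numerators equal one.

The cosmological amplitube $\Psi_G$ is the sum \eqref{eq:psi} over maximal regional tubings, with the root omitted from each product. The prescription of \cite{AFV,GL} recovers it by a substitution for $1/Y_\sigma$, after which only terms with simple poles are kept. Applied to \eqref{eq:form}, it would count each regional tubing once for each of its flags. We correct this with weights:
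\begin{equation}\label{eq:subst}
\frac1{Y_\sigma}\ \longrightarrow\ \sum_{t\in\sigma}\frac{|S_t|+|S_t'|-1}{\mathcal R_{r_t}\mathcal R_{r_t'}}.
\end{equation}
Here $r_t,r_t'\in R(\sigma)$ are the two regions bordering $t$, and $S_t,S_t'$ are their vertex sets. We claim that the terms with only simple poles then add up to $d!\,\Psi_G$.

Consider a flag. The first factor uses both regions of $R(\sigma_1)$. Suppose the first $k-1$ factors have used all regions of $R(\sigma_1),\dots,R(\sigma_{k-1})$. The only unused regions of $R(\sigma_k)$ are then the two that border $t_k$, and no other tube borders both of them. So the $k$-th factor must select $t_k$, with weight $|\N(t_k)|$.

Each flag thus contributes one term, namely the monomial of $\rho(f)$ multiplied by $\prod_{J\in\N}|J|$. The flags with $\rho(f)=\rho$ are the linear extensions of the rooted tree of brackets. By the hook length formula for trees \cite{Knu} there are $d!/\prod_{J\in\N}|J|$ of them, which proves the claim.

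\section{Outlook and Conclusions}\label{sec:outlook}

We have shown that a cosmohedron exists for every simple polytope with a consistent factorisation of its faces, and that its embeddings are described exactly by the linear conditions \eqref{eq:main}. For connected graphs we determined the dimension and all facets of the resulting cone. Several questions remain open.

We have not found the extreme rays of this cone. They would list all indecomposable Minkowski summands of graph cosmohedra, and would complement the signed decompositions of \cite{BC}. We have also reduced \eqref{eq:main} to an irredundant system only for connected graphs. It would be interesting to do the same for cluster polytopes.

Our counterexample excludes blow-ups of the zonotope $Z$. It does not decide whether the regional tubings of $Z$ are the faces of some polytope with unrelated facet normals. It does show that a cosmological version of the CEGM amplitudes \cite{CEGM}, whose polytopes are generally not simple, cannot be taken for granted.

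Finally, \eqref{eq:subst} is a formal operation on the particular representation \eqref{eq:form}, rather than an identity between rational functions. A polytope whose canonical form equals the full wavefunction is still to be found.

\end{document}
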